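\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\Sl{\operatorname{Sl}}
\def\symdif{\,\Delta\,}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cH{{\mathcal H}}
\def\bE{{\mathbf E}}
\def\bF{{\mathbf F}}
\def\be{{\mathbf e}}
\def\br{{\mathbf r}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}

\begin{document}

\title[Maximizers of Rogers-Brascamp-Lieb-Luttinger functionals]
{Maximizers of Rogers-Brascamp-Lieb-Luttinger functionals: a short proof}
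\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Christ and O'Neill identifies the tuples of sets that attain
equality in the Rogers-Brascamp-Lieb-Luttinger inequality in dimensions
$d\ge2$, and bounds the deficit below by the squared distance to these tuples.
We give a short proof of both assertions, with no computation of the second
variation. We also show that the theorem holds exactly when the functional
does not factor, and we determine the maximizers when it does.
\end{abstract}

\maketitle

\section{Introduction}

Let $m,d\ge2$, and let $\cL=(L_j:j\in J)$ be a finite family of linear forms
$L_j(x)=\sum_{i=1}^m a_{i,j}x_i$ on $\R^m$. For any real vector space $V$ the
same formula defines a map $V^m\to V$, also denoted by $L_j$. To a tuple
$\bE=(E_j:j\in J)$ of subsets of $\R^d$ of finite measure we attach the number
\[
\Phi(\bE)=\int_{(\R^d)^m}\prod_{j\in J}\one_{E_j}(L_j\bx)\,d\bx .
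\]
Write $E^\star$ for the ball centered at $0$ with the same measure as $E$, and
$\bE^\star=(E_j^\star:j\in J)$. The inequality of Rogers \cite{rogers} and
Brascamp, Lieb, and Luttinger \cite{BLL}, which also holds for $d=1$, says that
\begin{equation}\label{eq:BLL}
D(\bE):=\Phi(\bE^\star)-\Phi(\bE)\ge0 .
\end{equation}
The deficit $D$ is unchanged by the \emph{symmetries}
$E_j\mapsto\psi(E_j)+L_j\bv$, where $\psi\in\Sl(d)$ and $\bv\in(\R^d)^m$.
Our subject is the theorem of Christ and O'Neill \cite{CO} that these
symmetries account for all cases of equality. Its hypotheses are defined in
\S\ref{sec:defs}, where we also state the quantitative version,
Theorem~\ref{thm:stability}.

\begin{theorem}[Uniqueness of maximizers]\label{thm:main}
Let $d,m\ge2$, let $\cL$ be nondegenerate and irreducible, and let $(\cL,\be)$
be strictly admissible. Suppose that $|E_j|=e_j$ for all $j\in J$. Then
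$\Phi(\bE)=\Phi(\bE^\star)$ if and only if there are $\psi\in\Sl(d)$ and
$\bv\in(\R^d)^m$ such that
\[
E_j=\psi(E_j^\star)+L_j\bv\quad\text{for all } j\in J .
\]
\end{theorem}

Irreducibility is not listed among the hypotheses in \cite{CO}, but it cannot
be omitted. The six forms
\[
x_1,\quad x_2,\quad x_1+x_2,\quad x_3,\quad x_4,\quad x_3+x_4
\]
on $\R^4$, with all $e_j$ equal, satisfy every hypothesis made there. Here
$\Phi$ is a product of two Riesz-Sobolev functionals, so three centered balls
followed by three copies of a centered nonspherical ellipsoid form a maximizer.
In general $J$ splits into irreducible blocks, and the answer is as follows.

\begin{corollary}\label{cor:blocks}
Make the hypotheses of Theorem~\ref{thm:main}, except for irreducibility. Then
$\Phi(\bE)=\Phi(\bE^\star)$ if and only if $E_j=\psi_j(E_j^\star)+L_j\bv$ for
all $j$, where $\bv\in(\R^d)^m$ and where $\psi_j\in\Sl(d)$ depends only on the
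block containing $j$.
\end{corollary}

The statements of \cite{CO} therefore fail for every reducible family. We prove
them in all other cases.

The case $|J|=m+1$ of Theorem~\ref{thm:main} goes back to Burchard
\cite{burchard}. For $d=1$, equality was analyzed by Christ and Flock \cite{CF}
when $m=2$, and by Christ \cite{christBLL} for all $m$ under a genericity
hypothesis. Quadratic stability for the Riesz-Sobolev inequality is due to
Christ \cite{christRS}; Frank and Lieb \cite{FL} give a more explicit treatment
of a special case. The proof in \cite{CO} follows the scheme of Bianchi and
Egnell \cite{BE}. It establishes regularity of two families of kernels, expands
$\Phi$ to second order, and proves a spectral gap for the resulting quadratic
form. It draws on the one-dimensional stability theorem of \cite{christBLL}
and on a number of lemmas from \cite{christRS}.

We replace this analysis by an inequality for the \emph{centroids} of subsets
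of $\R$, Proposition~\ref{prop:centroid}. Under the classical flow of
intervals, $\Phi$ is a sum of terms each of which is nondecreasing. We discard
all but a few of them and estimate the rest by the Brunn-Minkowski inequality.
The resulting bound applies directly to slices of rough sets. It shows that the
weak limit of a normalized sequence of counterexamples is an infinitesimal
symmetry. Once that symmetry is removed the weak limit is zero, and the
first-order term alone gives a contradiction. No result of
\cite{CO,christBLL,christRS} is assumed.

Several ideas are borrowed. The flow comes from \cite{rogers,BLL}, in the
parametrization of Brock \cite{brock}. Its rate of gain was estimated, for
interaction energies, in \cite{CHVY}. Lemma~\ref{lem:intervals} was proved for
generic data in \cite{christBLL}; our proof quantifies the Kneser-S\"uss proof
of the Brunn-Minkowski inequality \cite[\S7.1]{schneider}. Both reductions in
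\S\ref{sec:reductions} are Christ's \cite{christRS}. The idea of examining the
centers of nearly central slices is taken from \cite{christRS,CO}.
Lemma~\ref{lem:algebra}, which replaces \cite[\S6]{CO}, is a linearized
relative of the Bertrand-Brunn characterization of ellipsoids by midpoints of
chords.

\section{Definitions, hypotheses, and the quantitative theorem}\label{sec:defs}

Sets are measurable, have finite measure, and are identified if they differ by
a null set. Given $\be\in(0,\infty)^J$, let $B_j\subset\R^d$ be the closed ball
of measure $e_j$ centered at $0$. Let $r_j$ be its radius, and
$\br=(r_j:j\in J)$.

\begin{definition}
$\cL$ is \emph{nondegenerate} if no $L_j$ vanishes, no two are proportional,
and for each $j$ the forms $L_i$ with $i\ne j$ span $(\R^m)^*$. It is
\emph{reducible} if it can be partitioned into two nonempty subfamilies whose
spans intersect only in $0$, and \emph{irreducible} otherwise. Splitting as
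long as possible partitions $J$ into irreducible \emph{blocks} whose spans form
a direct sum.
\end{definition}

For each $j$ choose volume-preserving linear coordinates
$(t,w)\in\R\times\R^{m-1}$ on $\R^m$ in which $L_j=t$. They induce coordinates
on $(\R^d)^m$. For $\rho\in(0,\infty)^J$, $\bu\in\R^J$, $t\in\R$, and
$x\in\R^d$, put
\begin{align*}
k_j(t;\rho,\bu)&=\big|\{w\in\R^{m-1}:|L_i(t,w)-u_i|\le\rho_i
\text{ for all } i\ne j\}\big|,\\
K_j(x)&=\big|\{w\in(\R^d)^{m-1}:|L_i(x,w)|\le r_i\text{ for all } i\ne j\}\big|,
\end{align*}
and abbreviate $k_j(t)=k_j(t;\br,0)$. Thus $\Phi(\bE)=\int_{E_j}K_j$ when
$E_i=B_i$ for all $i\ne j$.

\begin{definition}
$(\cL,\be)$ is \emph{strictly admissible} if, for each $j\in J$,
\begin{enumerate}
\item[(i)] some $x\in\R^m$ satisfies $|L_jx|=r_j$ and $|L_ix|<r_i$ for all
$i\ne j$;
\item[(ii)] the left derivative of $k_j$ at $r_j$ is negative.
\end{enumerate}
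\end{definition}

The definition in \cite{CO} has $\frac12e_j^{1/d}$ in place of $r_j$. It is
equivalent, since both conditions are invariant under a common dilation.

Let $\cO$ be the orbit of $(B_j:j\in J)$ under the symmetries, and set
\[
\dist(\bE,\cO)=\inf_{\psi,\bv}\ \max_{j\in J}\big|E_j\symdif(\psi(B_j)+L_j\bv)\big| .
\]
This quantity is also unchanged by the symmetries.

\begin{theorem}[Stability]\label{thm:stability}
Let $d,m\ge2$, and let $S$ be a compact set of pairs $(\cL,\be)$, each
satisfying the hypotheses of Theorem~\ref{thm:main}. There is $c>0$ such that
\begin{equation}\label{eq:stability}
D(\bE)\ge c\,\dist(\bE,\cO)^2
\end{equation}
whenever $(\cL,\be)\in S$ and $|E_j|=e_j$ for all $j\in J$.
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:main} and Corollary~\ref{cor:blocks}]
Tuples in $\cO$ give equality. Conversely, if $D(\bE)=0$ then by
\eqref{eq:stability} each $E_j$ is a limit in measure of ellipsoids
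$\psi_n(B_j)+L_j\bv_n$. An ellipsoid of given volume with a very long axis, or
with bounded axes and a very distant center, meets a fixed ball in a set of
small measure. Hence $\psi_n$ and $\bv_n$ are bounded, and a convergent
subsequence shows that $\bE\in\cO$.

In coordinates adapted to the blocks, $\Phi$ is a constant times the product of
the functionals of the blocks. Each $L_j$ lies in the span of the other forms
of its own block, so each block is nondegenerate and spans a space of dimension
at least $2$. Each block inherits (i), and also (ii), since $k_j$ changes only
by a positive constant factor. Equality holds for the product if and only if it
holds for every factor, which gives the corollary.
\end{proof}

From now on $(\cL,\be)\in S$, and the positive constants $c,C$ depend only on
$d$ and $S$ unless they refer to a particular sequence. We write $\Phi^1,D^1$
for the analogues of $\Phi,D$ for subsets of $\R$. For $\theta\in S^{d-1}$ and
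$z\in\theta^\perp$, the \emph{slice} of $E$ over $z$ is
$E_z=\{t:z+t\theta\in E\}$. Steiner symmetrization $\cS_\theta$ replaces each
$E_z$ by $(E_z)^\star$. It fixes centered balls and does not increase the
measure of symmetric differences.

Besides \eqref{eq:BLL}, we use three classical facts.
\begin{enumerate}
\item[(A)] The Brunn-Minkowski inequality \cite[\S7.1]{schneider}:
$|\frac12(P+Q)|\ge|P|^{1/2}|Q|^{1/2}$ for compact convex sets. Consequently the
volume of the parallel sections of a convex set is a log-concave function of
their position.
\item[(B)] For every bounded measurable $E\subset\R^d$, some sequence of
successive Steiner symmetrizations of $E$ converges in measure to $E^\star$
\cite[Appendix]{BLL}, \cite{volcic}.
\item[(C)] $L^2(S^{d-1})$ is the orthogonal sum of the spaces $\cH_\nu$ of
spherical harmonics of degree $\nu\ge0$, and polynomials of degree at most $k$
restrict to elements of $\bigoplus_{\nu\le k}\cH_\nu$ \cite[Ch.~IV]{SW}. The
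$\cH_\nu$ are inequivalent irreducible representations of $O(d)$, so the
projection onto $\cH_\nu$ is an integral of the operators of $O(d)$ against a
multiple of a character.
\end{enumerate}

\section{Kernels and slices}

By nondegeneracy, the sets defining $k_j$ and $K_j$ are bounded, and each
$L_i(t,w)$ with $i\ne j$ really depends on $w$. Dominated convergence shows
that $k_j$ and $K_j$ are jointly continuous in all their arguments and
parameters, including $\cL$. The functions $k_j(\cdot\,;\rho,0)$ and $K_j$ are
radial and, by (A), log-concave. Hence they are nonincreasing in the radius. We
write $K_j(r)$ for the value of $K_j$ on $|x|=r$. Strict admissibility will be
used only through its consequence
\begin{equation}\label{eq:adm}
0<k_j(r_j)<k_j(0).
\end{equation}

\begin{lemma}\label{lem:kernel}
The difference $K_j(x)-K_j(r_j)$ has the sign of $r_j-|x|$, and
\[
|K_j(x)-K_j(r_j)|\ge c\min\big(1,\big||x|-r_j\big|\big).
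\]
\end{lemma}

\begin{proof}
By Fubini's theorem, $K_j(t\theta)=\int k_j(t;\rho(w'),0)\,dw'$. Here
$\rho_i(w')^2=r_i^2-|L_i(0,w')|^2$, and we integrate over those
$w'\in(\theta^\perp)^{m-1}$ for which these numbers are all positive. Every
integrand is largest at $t=0$, and those with $w'$ near $0$ satisfy
\eqref{eq:adm}. So $0<K_j(r_j)<K_j(0)$, uniformly on $S$ by compactness. Put
$\gamma=r_j^{-1}\log(K_j(0)/K_j(r_j))$. By log-concavity, $K_j(r)$ is at least
$K_j(r_j)e^{\gamma(r_j-r)}$ for $0\le r\le r_j$, and at most this quantity for
$r\ge r_j$.
\end{proof}

We regard $\Phi$ also as a multilinear form on functions. If $|g_k|\le1$ and
$\|g_k\|_1\le C$ for all $k$, then
\begin{equation}\label{eq:bilinear}
|\Phi(g_k:k\in J)|\le C\|g_i\|_1\|g_j\|_1\quad\text{for all } i\ne j .
\end{equation}
To see this, complete $L_i,L_j$ to a basis drawn from $\cL$, use that basis as
coordinates, and bound the remaining factors by $1$. In particular, $D$ is
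continuous under convergence in measure.

For $\by\in(\theta^\perp)^m$ let $\bE_\by$ be the tuple of slices
$((E_j)_{L_j\by}:j\in J)$. Then $\Phi(\bE)=\int\Phi^1(\bE_\by)\,d\by$, so
\eqref{eq:BLL} gives
\begin{equation}\label{eq:slicing}
D(\bE)\ge D(\bE)-D(\cS_\theta\bE)=\int_{(\theta^\perp)^m}D^1(\bE_\by)\,d\by,
\qquad D^1(\bE_\by)\ge0 .
\end{equation}

\section{An inequality for centroids}\label{sec:onedim}

In this section all sets lie in $\R$. Let
\[
\Lambda=\{(L_jv:j\in J):v\in\R^m\}\subset\R^J .
\]
Choose $\kappa>0$ so that $k_j(r_j)\ge4\kappa$ and
$k_j(0)-k_j(r_j)\ge4\kappa$ throughout $S$. Then fix $\eps>0$, smaller than
every $r_j/2$, such that
\begin{equation}\label{eq:eps}
|k_j(t;\rho,\bu)-k_j(s)|\le\kappa
\end{equation}
whenever $|s|\le r_j$, $|t-s|\le2\eps$, and $|\rho_i-r_i|,|u_i|\le\eps$ for all
$i\ne j$.

\subsection{Intervals}
For given half-lengths $\rho$, let
\[
P(\bu)=\{x\in\R^m:|L_jx-u_j|\le\rho_j\text{ for all } j\},
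\qquad\Psi(\bu)=|P(\bu)| .
\]
Thus $\Psi(\bu)$ is the value of $\Phi^1$ on the intervals with centers $u_j$.
The function $\Psi$ is even, and it is log-concave by (A).

\begin{lemma}\label{lem:intervals}
If $|\rho_j-r_j|\le\eps$ and $|u_j|\le\eps$ for all $j$, then $\Psi(\bu)\ge c$
and
\[
\Psi(0)-\Psi(\bu)\ge c\,\dist(\bu,\Lambda)^2 .
\]
\end{lemma}

\begin{proof}
Fix $j$, and put $g=k_j(\cdot\,;\rho,\bu)$, $h=k_j(\cdot\,;\rho,0)$, and
$I=[u_j-\rho_j,u_j+\rho_j]$. By \eqref{eq:eps}, $c\le g\le C$ on $I$. Hence
$V:=\Psi(\bu)=\int_Ig$ lies between two positive constants. Half the difference
of two points satisfying the constraints $|L_ix-u_i|\le\rho_i$ satisfies
$|L_ix|\le\rho_i$. So (A) gives
\[
h\big(\tfrac12(s-t)\big)\ge\sqrt{g(s)g(t)}\quad\text{for } s,t\in I .
\]
Let $T:[0,V]\to I$ be the increasing bijection with $T'=1/g(T)$. Set
\[
T_\pm(\tau)=\tfrac12\big(T(\tau)\pm T(V-\tau)\big),\qquad
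a=T'(\tau),\qquad b=T'(V-\tau).
\]
Then $T_\pm'=\frac12(a\mp b)$ and $h(T_-)\ge(ab)^{-1/2}$, and $T_-$ maps
$[0,V]$ onto $[-\rho_j,\rho_j]$. Since $c\le a,b\le C$,
\[
\Psi(0)-V=\int_0^V\big(h(T_-)T_-'-1\big)
\ge\int_0^V\Big(\frac{a+b}{2\sqrt{ab}}-1\Big)
\ge c\Big(\int_0^V|T_+'|\Big)^2 .
\]
Now $T_+(0)=u_j$, while the mean of $T_+$ is $V^{-1}\int_Itg(t)\,dt=L_jp$,
where $p$ is the centroid of $P(\bu)$. Therefore
$|u_j-L_jp|^2\le C(\Psi(0)-V)$. The point $p$ is the same for all $j$.
\end{proof}

\subsection{The flow}
Let $E$ be a finite union of compact intervals of positive length. Move each
component rigidly so that its center is multiplied by $e^{-t}$ after time $t$.
When components touch, merge them and continue. There are finitely many
mergers. The resulting sets $E(t)$ have constant measure and depend
continuously, in measure, on $t\in[0,\infty]$, with $E(\infty)=E^\star$. The
centroid of $E(t)$ is $e^{-t}$ times that of $E$. Inclusions
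$[-a,a]\subset E\subset[-b,b]$ are preserved.

Let all sets of a tuple flow simultaneously. Between mergers, $\Phi^1(\bE(t))$
is a sum of terms of the form $\Psi(e^{-t}\bu)$, one for each choice of a
component from each set. Since $\Psi$ is even and log-concave, every term is
nondecreasing in $t$. Moreover
$\Psi(s\bu)\ge\Psi(\bu)^s\Psi(0)^{1-s}$ for $0<s<1$. So a positive term whose
current centers are $\bu$ increases at a rate of at least
\begin{equation}\label{eq:rate}
\Psi(\bu)\log\frac{\Psi(0)}{\Psi(\bu)}
\ \ge\ \frac{\Psi(\bu)}{\Psi(0)}\big(\Psi(0)-\Psi(\bu)\big).
\end{equation}

\begin{proposition}\label{prop:centroid}
Suppose that
\begin{equation}\label{eq:sandwich}
[-r_j+\eps,r_j-\eps]\subset E_j\subset[-r_j-\eps,r_j+\eps]
\quad\text{for all } j\in J,
\end{equation}
and let $\bar\bu=(\bar u_j:j\in J)$ be the vector of centroids of the sets
$E_j$. Then
\[
D^1(\bE)\ge c\,\dist(\bar\bu,\Lambda)^2 .
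\]
\end{proposition}

\begin{proof}
By approximation we may assume that each $E_j$ is a finite union of intervals.
Run the flow, which preserves \eqref{eq:sandwich}. At a given time let $I_j$ be
the component of $E_j(t)$ containing $0$, and let $u_j$ be its center. The
intervals $I_j$ satisfy the hypotheses of Lemma~\ref{lem:intervals}. By
\eqref{eq:rate}, their term increases at a rate of at least
$c\,\dist(\bu,\Lambda)^2$.

Next consider a term in which a single $I_j$ is replaced by another component
$I$ of $E_j(t)$. All points of $I$ are within $\eps$ of $\pm r_j$. By
\eqref{eq:eps} the term is within $\kappa|I|$ of $k_j(r_j)|I|$, and its value
after centering all the intervals is within $\kappa|I|$ of $k_j(0)|I|$. By
\eqref{eq:rate} it increases at a rate of at least $c|I|$.

Discarding all other terms, we obtain for almost every $t$
\begin{equation}\label{eq:gain}
\frac{d}{dt}\Phi^1(\bE(t))\ge c\,\dist(\bu,\Lambda)^2
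+c\sum_j|E_j(t)\setminus I_j| .
\end{equation}
The centroid of $E_j(t)$ is $e^{-t}\bar u_j$, and it differs from $u_j$ by at
most $C|E_j(t)\setminus I_j|\le C$. So the right side of \eqref{eq:gain} is at
least $ce^{-2t}\dist(\bar\bu,\Lambda)^2$. Integrate over $0<t<\infty$, recalling
that the increment of a nondecreasing function is at least the integral of its
derivative.
\end{proof}

\section{Two reductions}\label{sec:reductions}

All tuples in this section satisfy $|E_j|=e_j$.

\subsection{Reduction to small distance}

\begin{lemma}\label{lem:local}
If \eqref{eq:stability} holds whenever $\dist(\bE,\cO)\le\delta_0$, for some
$\delta_0>0$, then it holds for all $\bE$ with a smaller constant.
\end{lemma}

\begin{proof}
Let $\dist(\bE,\cO)>\delta_0$. Because $\cS_\theta$ is a contraction that fixes
centered balls, (B) extends to sets of finite measure and can be applied to the
sets $E_j$ one after another. So finitely many symmetrizations of the tuple
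bring its distance to $\cO$ below $\delta_0/2$. Choose
$\delta\in(\delta_0/2,\delta_0)$ different from all the distances met on the
way. Some tuple $\bF$ in this chain and some direction $\theta$ satisfy
\[
\dist(\bF,\cO)>\delta>\dist(\cS_\theta\bF,\cO),
\]
and $D(\bE)\ge D(\bF)$ by \eqref{eq:slicing}.

These strict inequalities persist for a close approximation $\bF'$ of $\bF$,
with the same measures, by finite unions of rectangular boxes having an edge
parallel to $\theta$. Running the flow in every slice joins $\bF'$ to
$\cS_\theta\bF'$ by a continuous path along which $D$ does not increase. The
path contains a tuple at distance exactly $\delta$ from $\cO$, so
$D(\bF')\ge c\delta^2$. Letting $\bF'\to\bF$ gives $D(\bE)\ge c\delta_0^2/4$.
This suffices, since $\dist(\bE,\cO)\le2\max_je_j$.
\end{proof}

\subsection{Reduction to thin shells}

\begin{lemma}\label{lem:shell}
There is $\lambda<\infty$ with the following property. If
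$0<\delta\le1/\lambda$ and $|E_j\symdif B_j|\le2\delta$ for all $j$, then there
is a tuple $\bE'$, with the same measures, such that
\[
E_j'\symdif B_j\subset\big\{x:\big||x|-r_j\big|\le\lambda\delta\big\},
\qquad
D(\bE')+\delta\sum_j|E_j\symdif E_j'|\le D(\bE).
\]
\end{lemma}

\begin{proof}
The sets $E_j\setminus B_j$ and $B_j\setminus E_j$ have equal measures.
Consider their parts outside the indicated shell, and let $\mu_j$ be the larger
of the measures of these two parts. Choose $A_j^+\subset E_j\setminus B_j$ and
$A_j^-\subset B_j\setminus E_j$, each of measure $\mu_j$, containing the
respective parts. Put $E_j'=(E_j\setminus A_j^+)\cup A_j^-$. By
Lemma~\ref{lem:kernel},
\[
\int K_j\,(\one_{E_j'}-\one_{E_j})
=\int_{A_j^+\cup A_j^-}|K_j-K_j(r_j)|\ge c\lambda\delta\mu_j .
\]
Pass from $\bE$ to $\bE'$ one set at a time. In the $j$th increment of $\Phi$,
replacing the other sets by the balls $B_i$ causes an error of at most
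$C\delta\mu_j$, by \eqref{eq:bilinear}. Hence
$\Phi(\bE')-\Phi(\bE)\ge(c\lambda-C)\delta\sum_j\mu_j$, with $c,C$ independent
of $\lambda$. Take $\lambda=(C+2)/c$.
\end{proof}

\section{An algebraic lemma}

Let $\Sigma_j=\partial B_j$, with surface measure $\sigma$, and let
$G_j\in L^2(\Sigma_j)$. For $\theta\in S^{d-1}$ and $z\in\theta^\perp$ with
$|z|<r_j$, define
\begin{equation}\label{eq:beta}
\beta_j^\theta(z)=\frac{G_j(z+\rho\theta)-G_j(z-\rho\theta)}{2\rho},
\qquad\rho=\rho_j(z)=\sqrt{r_j^2-|z|^2}.
\end{equation}
Let $U_\theta=\{\by\in(\theta^\perp)^m:|\by|<\eta\}$. We fix $\eta>0$ so small
that, throughout $S$,
\[
|L_j\by|\le r_j/2\quad\text{and}\quad\rho_j(L_j\by)\ge r_j-\eps/2
\qquad\text{for all }\by\in U_\theta .
\]

\begin{lemma}\label{lem:algebra}
Suppose that each $G_j$ has mean zero and that, for every $\theta\in S^{d-1}$,
\begin{equation}\label{eq:relation}
\big(\beta_j^\theta(L_j\by):j\in J\big)\in\Lambda
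\quad\text{for almost every }\by\in U_\theta .
\end{equation}
Then there are a matrix $A$ of trace zero and $\bv\in(\R^d)^m$ such that
$G_j(x)=x\cdot(Ax+L_j\bv)$ for all $j$.
\end{lemma}

\begin{proof}
The tuples satisfying \eqref{eq:relation} for all $\theta$ form a closed
subspace of $\bigoplus_jL^2(\Sigma_j)$ that is invariant under $O(d)$. By (C)
it is invariant under projection onto harmonics of each degree. So we may
assume that all $G_j$ are homogeneous harmonic polynomials of the same degree
$\nu\ge1$.

Fix $\theta$. The quotient \eqref{eq:beta} is now a polynomial in $z$ and
$\rho^2$, hence in $z$. Therefore \eqref{eq:relation} holds for all
$\by\in(\theta^\perp)^m$, and
\[
\beta_j^\theta(L_j\by)=L_jV(\by)\quad\text{for all } j,
\]
for a polynomial map $V:(\theta^\perp)^m\to\R^m$. Fix $\by$ and
$\omega\in\theta^\perp$. For $x\in\R^m$, let $Mx$ be the derivative of $V$ at
$\by$ in the direction $(x_1\omega,\dots,x_m\omega)$. The linear map $M$
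satisfies
\[
L_j\circ M=(\partial_\omega\beta_j^\theta)(L_j\by)\,L_j .
\]
So every $L_j$ is an eigenvector of the transpose of $M$. Eigenspaces form a
direct sum, and $\cL$ is irreducible, so all these eigenvalues coincide. For
$i\ne j$ the points $L_i\by$ and $L_j\by$ can be prescribed independently, so
the common eigenvalue does not depend on $\by$. We conclude that \emph{the
functions $\beta_j^\theta$ are affine, with a common linear part.}

Suppose $\nu\ge3$, and let $R_\theta$ be reflection in $\theta^\perp$. On
$\Sigma_j$ the harmonic $G_j-G_j\circ R_\theta$ agrees with the polynomial
$z+t\theta\mapsto2t\beta_j^\theta(z)$, of degree at most $2$. By (C) it
vanishes. Thus $G_j$ is invariant under all reflections, and so is zero.

If $\nu=2$, then $G_j(x)=x\cdot A_jx$ with $A_j$ symmetric and of trace zero,
and $\beta_j^\theta(z)=2z\cdot A_j\theta$. Hence $z\cdot(A_i-A_j)\theta=0$
whenever $z\perp\theta$. So $A_i-A_j$ is a scalar matrix of trace zero, and
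$A_i=A_j$.

If $\nu=1$, then $G_j(x)=x\cdot w_j$ and $\beta_j^\theta=\theta\cdot w_j$.
Taking the coordinate directions for $\theta$ in \eqref{eq:relation} gives
$w_j=L_j\bv$ for some $\bv$.
\end{proof}

\section{Conclusion of the proof}

Suppose that Theorem~\ref{thm:stability} fails. By Lemma~\ref{lem:local} there
are $(\cL^n,\be^n)\in S$ and tuples $\bE^n$ with measures $\be^n$ such that
\[
0<\delta_n:=\dist(\bE^n,\cO^n)\to0,\qquad D(\bE^n)=o(\delta_n^2).
\]
We may assume that $(\cL^n,\be^n)\to(\cL,\be)\in S$. Objects attached to the
$n$th datum carry a superscript $n$, except that we omit it from $\Phi$ and
$D$. Apply a symmetry so that $|E_j^n\symdif B_j^n|\le2\delta_n$, and then
apply Lemma~\ref{lem:shell}. This alters the sets by $o(\delta_n)$ in measure.
For large $n$ we then have
\begin{equation}\label{eq:setup}
\begin{gathered}
E_j^n\symdif B_j^n\subset\big\{x:\big||x|-r_j^n\big|\le C\delta_n\big\},\\
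D(\bE^n)=o(\delta_n^2),\qquad\dist(\bE^n,\cO^n)\ge\delta_n/2 .
\end{gathered}
\end{equation}
Set
\[
f_j^n=\one_{E_j^n}-\one_{B_j^n},\qquad
F_j^n(\xi)=\delta_n^{-1}\int_0^\infty f_j^n(t\xi)\,t^{d-1}\,dt
\quad(\xi\in S^{d-1}).
\]
The functions $F_j^n$ are uniformly bounded and have mean zero. Along a
subsequence they converge weakly in $L^2$ to functions $F_j$. Put
$G_j(r_j\xi)=r_j^{2-d}F_j(\xi)$. Then for every continuous $\phi$,
\begin{equation}\label{eq:weak}
\delta_n^{-1}\int\phi f_j^n\ \longrightarrow\
\frac1{r_j}\int_{\Sigma_j}\phi\,G_j\,d\sigma .
\end{equation}

\subsection*{Step 1. The limit is an infinitesimal symmetry}
Fix $\theta$. The centroid of the slice $(E_j^n)_z$ is
\[
\bar u_j^n(z)=\frac{1}{|(E_j^n)_z|}\int_\R t\,f_j^n(z+t\theta)\,dt .
\]
By \eqref{eq:setup} we have $\bar u_j^n=O(\delta_n)$ and
$|(E_j^n)_z|\to2\rho_j(z)$, locally uniformly in $|z|<r_j$. Apply
\eqref{eq:weak} to $\phi(z+t\theta)=t\chi(z)/(2\rho_j(z))$, where $\chi$ is a
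test function on this disc. On each hemisphere $d\sigma=(r_j/\rho_j)\,dz$, so
we find that $\delta_n^{-1}\bar u_j^n\to\beta_j^\theta$ weakly.

It follows that $\delta_n^{-1}\bar u_j^n\circ L_j^n\to\beta_j^\theta\circ L_j$
weakly in $L^2(U_\theta)$. Indeed, these functions are uniformly bounded, and
the integrals of a test function over the fibers of $L_j^n$ converge uniformly
to its integrals over the fibers of $L_j$.

For large $n$ and $\by\in U_\theta$, the slices $\bE^n_\by$ satisfy
\eqref{eq:sandwich} for the $n$th datum. Proposition~\ref{prop:centroid} and
\eqref{eq:slicing} give
\[
\int_{U_\theta}\dist\Big(\big(\delta_n^{-1}\bar u_j^n(L_j^n\by):j\in J\big),
\Lambda^n\Big)^2\,d\by\le C\delta_n^{-2}D(\bE^n)\to0 .
\]
The subspaces $\Lambda^n$ converge to $\Lambda$, so the weak limit satisfies
\eqref{eq:relation}. By Lemma~\ref{lem:algebra}, $G_j(x)=x\cdot X_j(x)$, where
$X_j(x)=Ax+L_j\bv$ and $\operatorname{tr}A=0$.

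\subsection*{Step 2. Removing the limit}
The maps
\[
g_j^n(x)=e^{-\delta_nA}x-\delta_nL_j^n\bv=x-\delta_nX_j(x)+o(\delta_n)
\]
constitute a symmetry of the $n$th functional. So the sets $g_j^n(E_j^n)$ again
satisfy \eqref{eq:setup}, with a larger $C$. For $\phi\in C^1(\R^d)$,
\begin{align*}
\delta_n^{-1}\int\phi\,\big(\one_{g_j^n(E_j^n)}-\one_{B_j^n}\big)
&=\delta_n^{-1}\int(\phi\circ g_j^n)f_j^n
+\delta_n^{-1}\int_{B_j^n}(\phi\circ g_j^n-\phi)\\
&\longrightarrow\frac1{r_j}\int_{\Sigma_j}\phi\,x\cdot X_j\,d\sigma
-\int_{B_j}\nabla\phi\cdot X_j .
\end{align*}
The limit is zero by the divergence theorem. Replacing $E_j^n$ by
$g_j^n(E_j^n)$, we may assume that $F_j^n\to0$ weakly for all $j$.

\subsection*{Step 3. The contradiction}
Order $J$, and substitute $\one_{E_j^n}=\one_{B_j^n}+f_j^n$ in $\Phi$. Group
the terms containing two or more factors $f$ according to the first two of
them. This gives
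\begin{equation}\label{eq:expand}
D(\bE^n)=-\sum_j\int K_j^nf_j^n-\sum_{i<j}R_{ij}^n,
\end{equation}
where
\[
R_{ij}^n=\int f_i^n(L_i^n\bx)\,f_j^n(L_j^n\bx)
\prod_{k\ne i,j}\one_{Y_k^n}(L_k^n\bx)\,d\bx
\]
and each $Y_k^n$ is either $B_k^n$ or $E_k^n$.

We claim that $R_{ij}^n=o(\delta_n^2)$. Complete $L_i,L_j$ to a basis drawn
from $\cL$, and use the corresponding members of $\cL^n$ as coordinates
$(s\xi,t\zeta,w)$, with $s,t>0$ and $\xi,\zeta\in S^{d-1}$. The Jacobians of
these linear changes of variables converge. The variable $w$, which is absent
if $m=2$, is confined to a bounded set. For almost every $(\xi,\zeta,w)$,
\[
|L_k(r_i\xi,r_j\zeta,w)|\ne r_k\quad\text{for all } k\ne i,j .
\]
This is clear if $L_k$ involves $w$. Otherwise $L_k=aL_i+bL_j$ with $ab\ne0$,
and equality prescribes the value of $\xi\cdot\zeta$, which defines a null set
because $d\ge2$.

At every such point, once $n$ is large, the product over $k$ in $R_{ij}^n$
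equals
\[
H(\xi,\zeta,w):=\prod_{k\ne i,j}\one_{B_k}\big(L_k(r_i\xi,r_j\zeta,w)\big)
\]
for all $s,t$ in the shells \eqref{eq:setup}. The integral over $s,t$ is
$O(\delta_n^2)$ uniformly. By dominated convergence,
\[
\delta_n^{-2}R_{ij}^n=\text{const}\cdot\int
F_i^n(\xi)F_j^n(\zeta)H(\xi,\zeta,w)\,d\xi\,d\zeta\,dw+o(1).
\]
The functions $F_i^n(\xi)F_j^n(\zeta)$ are uniformly bounded and tend weakly to
zero, as one sees by testing against product functions. This proves the claim.

Finally, $\int f_j^n=0$, so Lemma~\ref{lem:kernel} gives
\[
-\int K_j^nf_j^n\ge c\int_{E_j^n\symdif B_j^n}\big||x|-r_j^n\big|\,dx
\ge c\,|E_j^n\symdif B_j^n|^2 .
\]
The last inequality holds because at least half of $E_j^n\symdif B_j^n$ lies at
distance at least $c|E_j^n\symdif B_j^n|$ from the sphere. By \eqref{eq:setup},
$\max_j|E_j^n\symdif B_j^n|\ge\delta_n/2$. Thus \eqref{eq:expand} yields
$D(\bE^n)\ge c\delta_n^2-o(\delta_n^2)$, contradicting \eqref{eq:setup}.
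Theorem~\ref{thm:stability} is proved, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
The argument also gives \eqref{eq:stability} for $d=1$, without irreducibility
and without the genericity hypothesis of \cite{christBLL}. In the proof of
Proposition~\ref{prop:centroid}, the second moment of $E_j(t)$ about its
centroid decreases at the rate
\[
2\sum_I|I|\,(u_I-e^{-t}\bar u_j)^2\le2\sum_I|I|\,(u_I-u_j)^2
\le C|E_j(t)\setminus I_j|,
\]
where $I$ runs over the components and $u_I$ is the center of $I$. So
\eqref{eq:gain} gives
\[
CD^1(\bE)\ge\int_{E_j}(x-\bar u_j)^2\,dx-\int_{E_j^\star}x^2\,dx
\ge c\,|E_j\symdif(E_j^\star+\bar u_j)|^2 .
\]
Together with the proposition, this proves \eqref{eq:stability} under
\eqref{eq:sandwich}. Lemmas~\ref{lem:local} and~\ref{lem:shell}, whose proofs
are valid for $d=1$, remove that restriction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BE}
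G.~Bianchi and H.~Egnell, {\em A note on the Sobolev inequality},
J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BLL}
H.~J.~Brascamp, E.~H.~Lieb, and J.~M.~Luttinger,
{\em A general rearrangement inequality for multiple integrals},
J. Funct. Anal. 17 (1974), 227--237.

\bibitem{brock}
F.~Brock, {\em Continuous Steiner-symmetrization},
Math. Nachr. 172 (1995), 25--48.

\bibitem{burchard}
A.~Burchard, {\em Cases of equality in the Riesz rearrangement inequality},
Ann. of Math. (2) 143 (1996), 499--527.

\bibitem{CHVY}
J.~A.~Carrillo, S.~Hittmeir, B.~Volzone, and Y.~Yao,
{\em Nonlinear aggregation-diffusion equations: radial symmetry and long time
asymptotics}, Invent. Math. 218 (2019), 889--977.

\bibitem{christRS}
M.~Christ, {\em A sharpened Riesz-Sobolev inequality}, arXiv:1706.02007.

\bibitem{christBLL}
M.~Christ, {\em Equality in Brascamp-Lieb-Luttinger inequalities},
arXiv:1706.02778.

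\bibitem{CF}
M.~Christ and T.~Flock, {\em Cases of equality in certain multilinear
inequalities of Hardy-Riesz-Brascamp-Lieb-Luttinger type},
J. Funct. Anal. 267 (2014), 998--1010.

\bibitem{CO}
M.~Christ and K.~O'Neill, {\em Maximizers of Rogers-Brascamp-Lieb-Luttinger
functionals in higher dimensions}, arXiv:1712.00109, version dated
November 30, 2017.

\bibitem{FL}
R.~L.~Frank and E.~H.~Lieb, {\em A note on a theorem of M.~Christ},
arXiv:1909.04598.

\bibitem{rogers}
C.~A.~Rogers, {\em A single integral inequality},
J. London Math. Soc. 32 (1957), 102--108.

\bibitem{schneider}
R.~Schneider, {\em Convex Bodies: The Brunn-Minkowski Theory}, 2nd ed.,
Cambridge University Press, 2014.

\bibitem{SW}
E.~M.~Stein and G.~Weiss, {\em Introduction to Fourier Analysis on Euclidean
Spaces}, Princeton University Press, 1971.

\bibitem{volcic}
A.~Vol\v{c}i\v{c}, {\em Random symmetrizations of measurable sets},
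arXiv:0902.0462.

\end{thebibliography}
\end{document}
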